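\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\sA{\mathscr{A}}
\newcommand\sF{\mathscr{F}}
\newcommand\sK{\mathscr{K}}
\newcommand\sP{\mathscr{P}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Degenerate martingale problems with measurable drift]{Uniqueness and non-uniqueness for boundary-degenerate martingale problems with measurable drift, and a mimicking theorem for It\^o processes}
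\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the martingale problem for $\frac12x_da_{ij}\partial_{ij}+b_i\partial_i$ on a half-space, where $a$ is positive definite and continuous in space and $b$ is measurable and points inward near the boundary. Feehan and Pop proved well-posedness for H\"older continuous coefficients. We prove it whenever, at each boundary point, either Feller's condition $2b_d\ge a_{dd}$ holds or the drift is continuous in the tangential variables. No regularity in time or in the normal variable is required of the drift, so in dimension one measurability suffices. Second, we show that the full analogue of the Stroock--Varadhan theorem is false and that Feller's condition is the exact threshold: for $d\geq2$, $a=I$ and every constant $b_d\in(0,1/2)$, there is a bounded drift, smooth in the open half-space, for which uniqueness in law fails from every initial point. Third, under the hypotheses of our well-posedness theorem, we show that a degenerate It\^o process is mimicked by a strong Markov diffusion which is unique in law.
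\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\HH:=\RR^{d-1}\times(0,\infty)$, where $d\ge1$, and write $x=(x',x_d)$. This article concerns the operator
\begin{equation}\label{eq:op}
\sA_tv(x):=\frac12\sum_{i,j=1}^dx_da_{ij}(t,x)v_{x_ix_j}(x)+\sum_{i=1}^db_i(t,x)v_{x_i}(x),\qquad (t,x)\in[0,\infty)\times\overline\HH,
\end{equation}
and the stochastic differential equation
\begin{equation}\label{eq:sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_s=x,
\end{equation}
where $\sigma$ is a Borel square root of $x_da$. The Heston model is the standard example. P.~M.~N.~Feehan and C.~Pop \cite{FP} proved that the martingale problem for $\sA_t$ is well-posed when the coefficients are H\"older continuous and $b_d$ is bounded below by a positive constant on $\partial\HH$. From this they obtained a mimicking theorem for It\^o processes.

For non-degenerate operators, D.~W.~Stroock and S.~R.~S.~Varadhan \cite{SV} need much less, namely a diffusion matrix which is continuous in $x$ and a bounded measurable drift. It is natural to ask whether the same is enough for \eqref{eq:op}. The difficulty is that the dilations $(t,x)\mapsto(\lambda t,\lambda x)$ preserve the form of $\partial_t+\sA_t$ without making the drift small. At the boundary, the drift belongs to the principal part of the operator.

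We answer this question. The answer is yes when $d=1$, and yes in every dimension under Feller's condition $2b_d\ge a_{dd}$. When $d\ge2$ it is no for every positive value of $2b_d/a_{dd}$ below one. In that range we recover well-posedness by assuming only that the drift is continuous at the boundary in the tangential variables.

\subsection{Summary of main results}

\subsubsection{Existence and uniqueness of solutions to the martingale problem}
Let $X$ be the coordinate process on $C([0,\infty);\overline\HH)$ and $\{\sF_t\}$ its filtration. A probability measure $\PP$ \emph{solves the martingale problem for $\sA_t$ from $(s,x)$} if $X_t=x$ for $t\le s$, almost surely, and
\[
v(X_t)-\int_s^t\sA_uv(X_u)\,du,\qquad t\ge s,
\]
is a martingale for every $v\in C^\infty_0(\overline\HH)$. The solutions are the laws of the $\overline\HH$-valued weak solutions to \eqref{eq:sde}.

\begin{assump}[Conditions of Stroock--Varadhan type]\label{as:SV}
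The symmetric matrix $a$ and the vector $b$ are locally bounded Borel functions on $[0,\infty)\times\overline\HH$, and the following hold.
\begin{enumerate}
\item On each compact subset of $[0,\infty)\times\overline\HH$, the matrix $a$ is uniformly positive definite, and it is continuous in $x$ uniformly in $t$.
\item Each point of $[0,\infty)\times\partial\HH$ has a relative neighborhood on which $\inf b_d>0$.
\item For each $T>0$ there is a constant $K_T$ with $x_d\tr a+2x\cdot b\le K_T(1+|x|^2)$ on $[0,T]\times\overline\HH$.
\end{enumerate}
\end{assump}

Our remaining hypothesis concerns blow-ups at the boundary. For $z=(t_0,x_0)\in[0,\infty)\times\partial\HH$ and $\lambda>0$, set
\begin{equation}\label{eq:rescale}
(a,b)_{z,\lambda}(t,x):=(a,b)(t_0+\lambda t,x_0+\lambda x).
\end{equation}

\begin{defn}[Tangent pairs and model pairs]
A \emph{tangent pair} of $(a,b)$ is a local weak-$*$ limit in $L^\infty$ of a sequence $(a,b)_{z_n,\lambda_n}$, where $\{z_n\}$ is bounded and $\lambda_n\to0$. A pair $(\bar a,\bar b)$, with $\bar a$ a function of $t$ alone, is a \emph{Feller pair} if $2\bar b_d\ge\bar a_{dd}$, and a \emph{flat pair} if $\bar b$ is a function of $(t,x_d)$ alone. A \emph{model pair} is a pair of either kind.
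\end{defn}

\begin{assump}[Condition at the boundary]\label{as:bdry}
Every tangent pair of $(a,b)$ coincides almost everywhere with a model pair.
\end{assump}

Given Assumption \ref{as:SV}, this condition clearly holds if every $z\in[0,\infty)\times\partial\HH$ has at least one of the following two properties:
\begin{enumerate}
\item[(F)] $\liminf_{(t,x)\to z}\big(2b_d(t,x)-a_{dd}(t,x)\big)\ge0$;
\item[(T)] $b(t,x',x_d)-b(t,\tilde x',x_d)\to0$ as $(t,x',x_d)\to z$ and $(t,\tilde x',x_d)\to z$.
\end{enumerate}

\begin{thm}[Well-posedness of the martingale problem]\label{thm:main}
Suppose that $(a,b)$ obeys Assumptions \ref{as:SV} and \ref{as:bdry}. Then for every $(s,x)\in[0,\infty)\times\overline\HH$ the martingale problem for $\sA_t$ has exactly one solution from $(s,x)$, and these solutions form a strong Markov family. In particular, \eqref{eq:sde} has a weak solution, which is unique in law.
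\end{thm}

Property (T) is vacuous when $d=1$, so we obtain

\begin{cor}[Dimension one]
If $d=1$, the conclusions of Theorem \ref{thm:main} hold under Assumption \ref{as:SV} alone.
\end{cor}

\begin{rmk}[Comments on the hypotheses]
The coefficients in \cite{FP} obey Assumption \ref{as:SV} and (T), so Theorem \ref{thm:main} contains the well-posedness results of that article. Assumption \ref{as:bdry} places no condition on $b$ away from the boundary. Since it involves only weak limits, it also holds when (T) is satisfied merely in the mean, as for drifts of vanishing mean oscillation.

Condition (2) of Assumption \ref{as:SV} cannot be weakened to $b_d\geq 0$. For $d=2$ and $b=(|x_1|^{1/2}\wedge1,0)$, a solution started at the origin stays on $\partial\HH$, where \eqref{eq:sde} becomes Peano's example.
\end{rmk}

\subsubsection{Non-uniqueness below the Feller threshold}
Assumption \ref{as:bdry} cannot be omitted in any dimension $d\ge2$.

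\begin{thm}[Failure of uniqueness for bounded drifts]\label{thm:counter}
Let $d\ge2$ and $0<\nu<1/2$. There is a bounded, time-independent Borel function $b:\overline\HH\to\RR^d$, smooth on $\HH$ and with $b_d\equiv\nu$, which has the following property. For every $x\in\overline\HH$, the equation
\[
dX_t=b(X_t)\,dt+\sqrt{X_{d,t}}\,dW_t,\qquad X_0=x,
\]
has two strong solutions whose one-dimensional marginal distributions differ at some time.
\end{thm}

Together, Theorems \ref{thm:main} and \ref{thm:counter} give

\begin{cor}[The exact threshold]\label{cor:threshold}
Let $d\ge2$, $a=I$ and $\nu>0$. The martingale problem for $\sA_t$ is well-posed for every bounded Borel drift with $b_d\equiv\nu$ if and only if $\nu\ge1/2$.
\end{cor}

\subsubsection{Mimicking one-dimensional marginal distributions}
Let
\[
Z_t=x_0+\int_0^t\beta_u\,du+\int_0^t\xi_u\,dW_u
\]
be an It\^o process with values in $\overline\HH$, where $\EE\int_0^t(|\beta_u|+|\xi_u\xi_u^*|)\,du<\infty$ for all $t$.

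\begin{thm}[Mimicking theorem]\label{thm:mimic}
Suppose that $(a,b)$ obeys Assumptions \ref{as:SV} and \ref{as:bdry} and that, for almost every $t$,
\[
b(t,Z_t)=\EE[\beta_t\,|\,Z_t],\qquad Z_{d,t}\,a(t,Z_t)=\EE[\xi_t\xi_t^*\,|\,Z_t]\qquad\text{almost surely.}
\]
Then the weak solution $X$ to \eqref{eq:sde} with $X_0=x_0$ is unique in law and strong Markov, and $X_t$ has the same distribution as $Z_t$ for every $t\geq0$.
\end{thm}

Without Assumption \ref{as:bdry}, a solution to the mimicking equation need not mimic: take $Z$ and $X$ to be the two solutions in Theorem \ref{thm:counter}.

\subsection{Connections with previous research}

\subsubsection{Degenerate martingale problems}
The closest earlier work is \cite{FP}, which rests on the Schauder theory of \cite{FPpde}. For time-homogeneous operators $\sum x_i\gamma_i\partial_{ii}+b_i\partial_i$ on an orthant, Athreya, Barlow, Bass and Perkins \cite{ABBP} proved well-posedness when the coefficients are continuous and the drift points strictly inward. Bass and Perkins \cite{BP03} allow the normal drift to vanish, at the price of H\"older continuity. Pop \cite{Pop} treats Kimura diffusions with a class of singular drifts. Bass and Lavrentiev \cite{BL} allow bounded measurable drifts for degeneracies $x_i^{\alpha_i}$ with $\alpha_i<1$, and they point out that the exponent one, which is ours, is critical.

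Weighted $L^p$ estimates for related equations are due to Koch \cite{Koch} and, with partially VMO coefficients, to Dong and Phan \cite{DP}. In the latter work the singular drift is normal to the boundary and is a constant multiple of $a_{dd}/x_d$. Boundary H\"older estimates with measurable coefficients were proved by Daskalopoulos and Lee \cite{DL} and by Zhang and Du \cite{ZD}. Our Lemma \ref{lem:good} is a version of these estimates. We know of no earlier uniqueness theorem for \eqref{eq:op} which covers general drifts that are discontinuous at the boundary.

Our proof uses no estimate of second derivatives up to the boundary. As in the perturbation method of \cite{SV} and its variant in \cite{BP09}, we show that the largest discrepancy between two solutions is at most half of itself. Here the contraction comes from rescaling and from the oscillation estimate in Proposition \ref{prop:flat}. The comparison functions are limits of regularized problems, in the spirit of \cite{CEF}.

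\subsubsection{Counterexamples to uniqueness}
Nadirashvili \cite{Nad} and Safonov \cite{Saf} showed that weak uniqueness can fail for uniformly elliptic operators with measurable second-order coefficients in dimension at least three. We borrow from them the idea that two approximations which differ only at very small scales may remain distinguishable at unit scale. Our construction is different. The matrix $a$ is constant, the dimension may be two, and the information is carried from one scale to the next by excursions from the boundary.

\subsubsection{Mimicking theorems}
Gy\"ongy \cite{Gy} constructed mimicking solutions for bounded, non-degenerate coefficients, and Brunick and Shreve \cite{BS} removed both restrictions. In that generality neither uniqueness nor the strong Markov property need hold. Theorem \ref{thm:mimic} combines their existence result with Theorem \ref{thm:main}, and it extends the mimicking theorem of \cite{FP}.

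\subsection{Future research}
Assumption \ref{as:bdry} is sharp in the sense of Corollary \ref{cor:threshold}, but we do not claim that it is necessary for an individual operator. The rough component of the drift in Theorem \ref{thm:counter} is tangential. We do not know whether uniqueness can fail when the tangential components are smooth and only $b_d$ is rough.

\subsection{Outline of the article}
In \S\ref{sec:prelim} we introduce a class of localized coefficients and prove estimates and a compactness lemma for it. Theorems \ref{thm:main} and \ref{thm:mimic} are proved in \S\ref{sec:unique}. Theorem \ref{thm:counter} is proved in \S\ref{sec:counter}, which can be read independently.

\section{Localized coefficients and a priori estimates}\label{sec:prelim}

\subsection{Coefficients and notation}
We write $y=x_d$, $Y=X_d$ and $\hat x=(x',0)$. For $x_0\in\partial\HH$, let
\[
B_\rho(x_0):=\{x\in\overline\HH:|x-x_0|\le\rho\},\qquad Q_\rho(t_0,x_0):=[t_0,t_0+\rho]\times B_\rho(x_0).
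\]
Fix $\Lambda\ge2$ and a modulus of continuity $\mu$. Let $\sK$ be the class of Borel pairs $(a,b)$ which satisfy, everywhere on $[0,\infty)\times\overline\HH$,
\[
\Lambda^{-1}I\le a\le\Lambda I,\qquad |a(t,x)-a(t,\tilde x)|\le\mu(|x-\tilde x|),\qquad |b|\le\Lambda,\qquad b_d\ge\Lambda^{-1}.
\]
Every sequence in $\sK$ has a subsequence which converges weak-$*$ to an element of $\sK$. If the limit agrees almost everywhere with a model pair, we may change it on a null set so that it is a model pair in $\sK$.

We write $\sP(s,x)$ for the set of solutions from $(s,x)$. If $X$ is a solution for $(a,b)$, then $\lambda^{-1}(X_{t_0+\lambda t}-x_0)$ is a solution for the pair \eqref{eq:rescale}. By a \emph{rescaling} of $(a,b)$ we mean such a pair with $\lambda\le1$. Rescaling preserves $\sK$ and both kinds of model pair.

Let $w(x):=(1+|x|)^p$, where $p\geq2$ will be fixed in \S\ref{subsec:contraction}. Note that $w(x+\zeta)\le w(x)w(\zeta)$. For a function $f$ on $\overline\HH$, set
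\[
O_\rho f(x):=\osc_{B_\rho(\hat x)}f,\qquad [f]_\rho:=\sup_x\frac{O_\rho f(x)}{w(\hat x)}.
\]
Positive constants $c$ and $C$ depend only on $d,\Lambda,\mu,p$, unless further dependence is indicated.

\subsection{Classical results}
We use the following facts.
\begin{enumerate}
\item[(C1)] \cite[Chapters 6, 7 and 10]{SV}. The regular conditional law of a solution at a stopping time is again a solution. If solutions from every initial point have unique one-dimensional marginals, then they are unique and strong Markov. Well-posedness is a local property, up to explosion. It holds until exit from any open set on which the drift is locally bounded and the diffusion matrix is locally bounded, locally uniformly positive definite, and continuous in $x$ locally uniformly in $t$.

\item[(C2)] \cite{Kr07}. Let $A$ be bounded, uniformly positive definite and uniformly continuous in $x$ on $[t_1,t_2]\times\RR^d$, let $b$ be bounded, and let $1<q<\infty$. For $F\in L^q$, the problem
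\[
\varphi_t+\tfrac12\tr(AD^2\varphi)+b\cdot D\varphi=-F,\qquad\varphi(t_2,\cdot)=0,
\]
has a unique solution in $W^{1,2}_q$. It satisfies $\|\varphi\|_{W^{1,2}_q}\le C\|F\|_{L^q}$, where $C$ depends on $(A,b)$ only through the bounds and the modulus.

\item[(C3)] \cite[Chapter 2]{Kr80}. An It\^o process with bounded drift and bounded, uniformly positive definite diffusion matrix satisfies Krylov's estimate $\EE\int_{t_1}^{t_2}|F(t,X_t)|\,dt\le C\|F\|_{L^{d+1}}$. Consequently It\^o's formula holds for functions in $W^{1,2}_q$ when $q>d+2$.

\item[(C4)] \cite{KS79,KS81}. Let $G\subset\RR^d$ be bounded, open and convex, let $K\subset G$ be compact, and let $T,\eps>0$. Consider a strong Markov diffusion whose drift is bounded and whose diffusion matrix is bounded and uniformly positive definite on $G$, started in $[0,T]\times K$. If $\Gamma\subset[T+1,T+2]\times K$ is closed and $|\Gamma|\ge\eps$, then $(t,X_t)$ hits $\Gamma$ before $X$ leaves $G$ with probability at least $c$. Here $c>0$ depends only on $G,K,T,\eps$ and the bounds. Hence bounded space-time harmonic functions satisfy interior H\"older estimates.
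\end{enumerate}
The results in (C1) are stated on $\RR^d$. To apply them, extend $\sA_t$ as $\partial/\partial x_d$ on $\{x_d<0\}$. Solutions started in $\overline\HH$ remain there \cite[Proposition 3.1]{FP}, and the others move deterministically until they reach it.

For pairs in $\sK$, (C3) applies to functions supported in a fixed compact set $K\subset\HH$, with uniform constants. Indeed, we may apply it between each entrance to $K$ and the next exit from a compact neighborhood of $K$ in $\HH$. The expected number of such passages in a bounded time interval is bounded.

\subsection{Estimates and compactness for solutions}

\begin{lem}[Basic estimates]\label{lem:basic}
Let $X$ be a weak solution from $(s,x)$ for a pair in $\sK$, and let $h>0$.
\begin{enumerate}
\item[(a)] If $q\ge1$ and $\tau\ge s$ is a stopping time with $\|\tau-s\|_{L^q}\le h$, then
\[
\Big\|\sup_{s\le t\le\tau}|X_t-x|\Big\|_{L^q}\le C_q\big(h+\sqrt{yh}\big).
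\]
\item[(b)] For $\rho>0$ we have $\PP(Y_{s+h}\le\rho)\le C(\rho/h)^\kappa$, where $\kappa:=2/\Lambda^2$. For a Feller pair the same bound holds with exponent $1$.
\item[(c)] For every $A>0$ we have $\PP(Y_{s+h}\ge Ah)\ge c_A>0$.
\item[(d)] We have $\EE\big[(\int_s^{s+h}Y_t\,dt)^{-1}\big]\le Ch^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $X^*$ denote the supremum, which we may assume bounded by stopping. The Burkholder--Davis--Gundy and Young inequalities give
\[
\|X^*\|_q\le\Lambda h+C_q\big\|\sqrt{(\tau-s)(y+X^*)}\big\|_q\le C_q\big(h+\sqrt{yh}\big)+\tfrac12\|X^*\|_q .
\]
The remaining assertions do not involve $\mu$, so by scaling we take $s=0$ and $h=1$.

(b) Take $m(t)=\Lambda$ and $k=\kappa$ in general, and $m(t)=a_{dd}(t)$ and $k=1$ for a Feller pair. In both cases $a_{dd}\le m$ and $2b_d\ge km$. Put $\phi(t)=\rho+\frac12\int_t^1m(u)\,du$. The drift of $\phi^{-k}e^{-Y/\phi}$ equals this process multiplied by
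\[
\frac{km-2b_d}{2\phi}+\frac{(a_{dd}-m)Y}{2\phi^2}\le0 .
\]
Therefore $\EE e^{-Y_1/\rho}\le(\rho/\phi(0))^k\le(2\Lambda\rho)^k$.

(c) For integers $q\ge1$, It\^o's formula gives $\frac{d}{dt}\EE Y_t^q\ge\frac{q^2}{2\Lambda}\EE Y_t^{q-1}$. By induction, $\EE Y_t^q\ge y^q+q!\,(t/2\Lambda)^q$. By (a),
\[
\EE Y_1^{2q}\le C_q(1+y)^{2q}\le C_q'(\EE Y_1^q)^2 .
\]
The Paley--Zygmund inequality yields $\PP(Y_1^q\ge\frac12\EE Y_1^q)\ge c_q$. Now choose $q$ with $(q!/2)^{1/q}\ge2\Lambda A$.

(d) For $\ell>0$ and $m=\ell+\Lambda\ell^2/2$, the process
\[
\exp\Big(-\ell(1-t)Y_t-m\int_0^tY_u\,du+\frac\ell\Lambda\int_0^t(1-u)\,du\Big)
\]
is a supermartingale on $[0,1]$. Thus $\EE\exp(-m\int_0^1Y_u\,du)\le e^{-\ell/(2\Lambda)}$. Integrate over $m\in(0,\infty)$.
\end{proof}

By (a), $\|\sup_{s\le t\le s+1}w(X_t)\|_{L^q}\le C_qw(x)$ for every $q$. We use this bound, and the uniform integrability it provides, without further comment. The next lemma adapts a stability property from \cite[\S11.3]{SV}.

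\begin{lem}[Compactness]\label{lem:compact}
Suppose that $(a_n,b_n)\in\sK$ converges weak-$*$ to $(a,b)\in\sK$ and that $x_n\to x$. Let $\PP_n$ be a solution for $(a_n,b_n)$ from $(s,x_n)$. Then $\{\PP_n\}$ is tight, and each of its limit points is a solution for $(a,b)$ from $(s,x)$.
\end{lem}

\begin{proof}
Tightness follows from Lemma \ref{lem:basic}(a). Suppose $\PP_n\to\PP$. Let $s<t_1<t_2$, let $\Phi$ be bounded, continuous and $\sF_{t_1}$-measurable, and let $v\in C_0^\infty(\overline\HH)$. Put $H_n=\sA^n_tv$ and $H=\sA_tv$, where $\sA^n_t$ is the operator of $(a_n,b_n)$. Then $H_n\to H$ weak-$*$, and it suffices to show that
\begin{equation}\label{eq:conv}
\EE_n\Big[\Phi\int_{t_1}^{t_2}H_n(t,X_t)\,dt\Big]\to\EE\Big[\Phi\int_{t_1}^{t_2}H(t,X_t)\,dt\Big].
\end{equation}
By Lemma \ref{lem:basic}(b), the expected time in $[t_1,t_2]$ spent in $\{y<\rho\}$ is $O(\rho^\kappa)$ under $\PP_n$, uniformly in $n$, and hence also under $\PP$. After multiplying by a cutoff function, we may therefore assume that $H_n$ and $H$ vanish for $x$ outside a compact set $K\subset\HH$. Krylov's estimate on $K$ passes from $\PP_n$ to $\PP$. Approximating $H$ in $L^{d+1}$ by continuous functions, we obtain \eqref{eq:conv} with $H$ in place of $H_n$ on the left. It remains to treat $F_n:=H_n-H$.

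Choose $\chi\in C_0^\infty(\HH)$ with $\chi=1$ on $K$. Extend $a_n$ and $b_n$ evenly in $y$. Let $A_n=\big((y\vee\rho)\wedge\rho^{-1}\big)a_n$, where $\rho$ is so small that $A_n=ya_n$ on the support of $\chi$. Let $\varphi_n$ be the solution in (C2) for $(A_n,b_n,F_n)$, with $q>d+2$. Along a subsequence, $\varphi_n\to\varphi$ and $D\varphi_n\to D\varphi$ locally uniformly, and $\varphi_n\to\varphi$ weakly in $W^{1,2}_q$.

The products $b_n\cdot D\varphi_n$ converge in the sense of distributions. So do the products $\tr(A_nD^2\varphi_n)$. To see this, mollify $A_n$ in $x$, which introduces a uniformly small error, and integrate by parts once. Thus $\varphi$ solves the limiting equation with zero data, and $\varphi=0$ by (C2). It follows that $(\partial_t+\sA_t^n)(\chi\varphi_n)+F_n\to0$ in $L^\infty$. By It\^o's formula,
\[
\EE_n\Big[\int_{t_1}^{t_2}F_n(t,X_t)\,dt\,\Big|\,\sF_{t_1}\Big]=(\chi\varphi_n)(t_1,X_{t_1})+o(1),
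\]
which tends to zero uniformly. This proves \eqref{eq:conv}.
\end{proof}

\subsection{Good solutions of the backward equation}
For $(a,b)\in\sK$, let $b^n:=\Lambda e_d$ on $\{y<1/n\}$ and $b^n:=b$ elsewhere. Then $(a,b^n)\in\sK$. For this pair, $\log Y$ has non-negative drift while $Y<1/n$, so a solution started in $\HH$ never reaches the boundary. It does not explode, by Lemma \ref{lem:basic}(a). By (C1), the pair $(a,b^n)$ therefore defines a unique strong Markov family $\PP^n_{t,x}$, $x\in\HH$. Since $b^n\to b$ weak-$*$, Lemma \ref{lem:compact} shows that \emph{$\sP(s,x)$ is non-empty for every $(s,x)$}.

Given $0<T\le1$ and a continuous function $g$ with $|g|\le w$, put
\begin{equation}\label{eq:vn}
v_n(t,x):=\EE^n_{t,x}\,g(X_T).
\end{equation}
A \emph{good solution with data $(T,g)$} is a locally uniform limit $u$ on $[0,T)\times\overline\HH$ of a subsequence of $\{v_n\}$, extended by $u(T,\cdot):=g$. The next proof shows that $v_n$ extends continuously to the boundary.

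\begin{lem}[Properties of good solutions]\label{lem:good}
Good solutions exist and have the following properties.
\begin{enumerate}
\item[(a)] They satisfy $|u|\le C_0w$, with $C_0\geq1$. They are equicontinuous on compact subsets of $[0,T)\times\overline\HH$, uniformly over $(a,b)\in\sK$ and $|g|\le w$.
\item[(b)] There is $\alpha\in(0,1)$, depending only on $d$ and $\Lambda$, such that
\[
[u(t,\cdot)]_\rho\le C\Big(\frac\rho{T-t}\Big)^\alpha,\qquad 0\le t<T,\quad0<\rho\le1 .
\]
\item[(c)] For each $(t,x)$ with $t<T$ there is $\PP\in\sP(t,x)$ such that $u(t,x)=\EE\,u(t',X_{t'})$ for all $t'\in[t,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $|v_n|\le C_0w$. We claim that there are $A$ and $c$, depending only on $d$ and $\Lambda$, such that
\begin{equation}\label{eq:decay}
\osc_{Q_\ell(z)}v_n\le(1-c)\osc_{Q_{A\ell}(z)}v_n
\end{equation}
whenever $z=(t_0,x_0)$ is a boundary point and $t_0+A\ell\le T$. Rescale so that $z=0$ and $\ell=1$, and start the process at $(t,x)\in Q_1$. Let $\tau$ be the first time that $Y=2$. Since $b_d\ge1/\Lambda$, we have $\EE(\tau-t)\le2\Lambda$. By Lemma \ref{lem:basic}(a) there is $A_0$ such that, with probability at least $1/2$, the space-time path stays in $Q_{A_0}$ until time $\tau$. Set $A=A_0+4$ and
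\[
G=\{|x'|<A_0+1,\ 1<y<3\},\qquad K=\{|x'|\le A_0,\ |y-2|\le\tfrac12\}.
\]
Replacing $v_n$ by $-v_n$ if necessary, we may assume that $v_n$ is at least the midpoint of its range over $Q_A$ on half of $[A_0+1,A_0+2]\times K$. By (C4), the process hits that half before leaving $Q_A$ with probability bounded below. Optional stopping gives \eqref{eq:decay}.

Iterating \eqref{eq:decay} gives the bound in (b) for $v_n$. Together with the interior estimate in (C4), it also gives equicontinuity. The Arzel\`a--Ascoli theorem then yields existence, (a) and (b). For (c), take $x_n\in\HH$ with $x_n\to x$ and use Lemma \ref{lem:compact} to pass to the limit in $v_n(t,x_n)=\EE^n_{t,x_n}v_n(t',X_{t'})$.
\end{proof}

\section{Martingale problem and the mimicking theorem}\label{sec:unique}

\subsection{An oscillation estimate for flat pairs}
For a flat pair, Lemma \ref{lem:good}(b) provides only a small exponent $\alpha$. The next result shows that, \emph{on average in time}, good solutions are almost Lipschitz at the boundary.

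\begin{prop}[Averaged oscillation estimate]\label{prop:flat}
Let $(a,b)\in\sK$ be flat, and let $u$ be a good solution with data $(T,g)$. Let $0<r\le\rho\le R<1/4$, and let $\{t_k\}$ be points of $[R,T-R/2]$ at mutual distances at least $r$. Then
\[
\sum_k[u(t_k,\cdot)]_\rho\le C_R\,\frac\rho r\,\log\frac1\rho .
\]
\end{prop}

\begin{proof}
The left-hand side is lower semicontinuous under pointwise convergence. It therefore suffices to prove the estimate for $v=v_n$ in \eqref{eq:vn}, with a constant independent of $n$. The pair $(a,b^n)$ is flat, so $Y$ is itself a strong Markov process.

\smallskip
\emph{Step 1: tangential regularity.} Choose a square root of $a(t)$ whose last row is $(0,\dots,0,\sqrt{a_{dd}(t)})$. We can then construct the solution from $(t,x)$ by solving first for $(Y,W_d)$ and integrating against independent Brownian motions $W_1,\dots,W_{d-1}$. Given $(Y,W_d)$, the vector $X_T'-x'$ is Gaussian, and its law does not involve $x'$. Its covariance satisfies $\Sigma\ge\Lambda^{-1}(\int_t^TY_u\,du)I$. Differentiating the Gaussian density and using Lemma \ref{lem:basic}(d), we get
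\begin{equation}\label{eq:tanlip}
|D_{x'}v(t,x)|\le\big(\EE\,w(X_T)^2\big)^{1/2}\big(\EE\tr\Sigma^{-1}\big)^{1/2}\le C_Rw(x),\qquad t\le T-R/4 .
\end{equation}

\smallskip
\emph{Step 2: reduction to a meeting time.} Fix $t\in[R,T-R/2]$, $x_0\in\partial\HH$, and $x,\tilde x\in B_\rho(x_0)\cap\HH$ with $y\ge\tilde y$. Let $X$ and $\tilde X$ be independent solutions from $(t,x)$ and $(t,\tilde x)$, and let $t+\theta$ be the first time that $Y=\tilde Y$. Let $\tau$ be the minimum of $t+\theta$, $t+R/4$, and the first time that either process is at distance $1$ from $x_0$. Then
\[
|v(\tau,X_\tau)-v(\tau,\tilde X_\tau)|\le C_Rw(x_0)\big(\rho+(\tau-t)+|X_\tau-x|+|\tilde X_\tau-\tilde x|\big).
\]
If $\tau=t+\theta$, this follows from \eqref{eq:tanlip}. Otherwise the last factor is at least $R/4$, and we use $|v|\le C_0w$. Optional stopping and Lemma \ref{lem:basic}(a) give
\begin{equation}\label{eq:vtheta}
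|v(t,x)-v(t,\tilde x)|\le C_Rw(x_0)\big(\rho+\EE[\theta\wedge1]\big).
\end{equation}

\smallskip
\emph{Step 3: a bound for the meeting time.} We first show that two independent copies of $Y$ which start at distance at most $h$ meet within time $h$ with probability at least some $c_0\in(0,1)$. By scaling, let $h=1$, and let the upper copy start at height $y_0$ at time $0$. Then $Y_1-\tilde Y_1\le1+2\Lambda+M$, where $M$ is the difference of the martingale parts at time $1$. For $y_0\ge1$,
\[
\EE M=0,\qquad \EE M^2\ge y_0/\Lambda,\qquad \EE M^4\le Cy_0^2 .
\]
H\"older's inequality gives $\EE\max\{-M,0\}=\frac12\EE|M|\ge c\sqrt{y_0}$, and the Paley--Zygmund inequality gives $\PP(M\le-c\sqrt{y_0})\ge c$. This proves the claim when $y_0$ exceeds a constant $A$. If $y_0\le A$, then $Y_1\le2(A+\Lambda)$ with probability at least $1/2$. Independently, $\tilde Y_1\ge2(A+\Lambda)$ with probability at least $c$, by Lemma \ref{lem:basic}(c). The claim follows.

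Return to the processes of Step 2, and set
\[
\pi(s):=\PP(\theta>s),\qquad m(s):=\EE\big[Y_{t+s}-\tilde Y_{t+s};\,\theta>s\big].
\]
Apply the claim at time $t+s$ with $h=c_0s$. By Markov's inequality,
\[
\pi\big((1+c_0)s\big)\le(1-c_0)\pi(s)+\frac{m(s)}{c_0s}.
\]
Integrate over $s\in[\rho,1]$. Since $(1+c_0)^{-1}>1-c_0$, we obtain
\begin{equation}\label{eq:thetam}
\EE[\theta\wedge1]=\int_0^1\pi(s)\,ds\le C\rho+C\int_\rho^1m(s)\,\frac{ds}s .
\end{equation}

\smallskip
\emph{Step 4: telescoping.} For $t\le S$, let $U^S(t,y):=\EE^n_{t,y}Y_S$ and $F^S(t):=\inf_{y>0}U^S(t,y)$. Stopping the martingale $U^S(\cdot,Y)-U^S(\cdot,\tilde Y)$ at the meeting time shows that $U^S$ is non-decreasing in $y$ and that
\[
m(s)=U^{t+s}(t,y)-U^{t+s}(t,\tilde y).
\]
By the Markov property, $F^S$ is non-increasing in $t$. Also $0\le F^S(t)\le\Lambda(S-t)$.

A solution started at time $t-\rho$ satisfies $Y_t\ge\rho$ with probability at least $c$, by Lemma \ref{lem:basic}(c). Hence
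\[
F^S(t-\rho)\ge F^S(t)+c\big(U^S(t,\rho)-F^S(t)\big).
\]
Since $\tilde y\le y\le\rho$, we deduce that $m(s)\le C\big(F^{t+s}(t-\rho)-F^{t+s}(t)\big)$. With \eqref{eq:vtheta} and \eqref{eq:thetam}, this gives
\begin{equation}\label{eq:pointwise}
[v(t,\cdot)]_\rho\le C_R\rho+C_R\int_\rho^1\big(F^{t+s}(t-\rho)-F^{t+s}(t)\big)\frac{ds}s .
\end{equation}
Take $t=t_k$ and sum over $k$. The first term contributes at most $C_R\rho/r$. For $h=2^j\rho\le1$, the range $h\le s\le2h$ in the integrals contributes at most
\[
\frac{C_R}h\int_0^3\sum_{k:\ h\le S-t_k\le2h}\big(F^S(t_k-\rho)-F^S(t_k)\big)\,dS .
\]
The intervals $[t_k-\rho,t_k]$ in the inner sum lie in $[(S-3h)^+,S]$, and they cover each point at most $2\rho/r$ times. On that interval $F^S$ is monotone with values in $[0,3\Lambda h]$. So the inner sum is at most $6\Lambda h\rho/r$. Each dyadic range thus contributes at most $C_R\rho/r$, and there are at most $1+\log_2(1/\rho)$ such ranges.
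\end{proof}

\subsection{Uniqueness for localized coefficients}\label{subsec:contraction}
With $\kappa$ and $\alpha$ from Lemmas \ref{lem:basic} and \ref{lem:good}, fix $\eta\in(0,1/2)$ so small that
\[
\eps_0:=\min\big\{(1-\eta)(1+\alpha-\eta)-1,\ \kappa(1-\eta)^2-\eta\big\}>0,
\]
and set $p:=2/\eta$. This is legitimate because $\kappa$ and $\alpha$ do not depend on $p$. For $(a,b)\in\sK$, define
\begin{align*}
\delta(a,b)&:=\sup\big\{|\EE g(X_1)-\tilde\EE g(X_1)|:\ \PP,\tilde\PP\in\sP(0,0),\ g\text{ continuous},\ |g|\le w\big\},\\
\Delta(a,b)&:=\sup\big\{\delta\big((a,b)_{z,\lambda}\big):\ z\in[0,\infty)\times\partial\HH,\ 0<\lambda\le1\big\}.
\end{align*}
Then $\Delta$ is finite, and it does not increase under rescaling.

\begin{lem}[Error made in one time step]\label{lem:step}
Let $(a,b)\in\sK$ and $\Delta=\Delta(a,b)$.
\begin{enumerate}
\item[(a)] If $\PP,\tilde\PP\in\sP(t,x)$, $0<h\le1$, and $f$ is continuous with $|f|\le Cw$, then
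\[
|\EE f(X_{t+h})-\tilde\EE f(X_{t+h})|\le C\Delta\Big(1+\frac yh\Big)^{-p}\sup_{\zeta\in\overline\HH}\frac{|f(\zeta)-f(\hat x)|}{(1+|\zeta-\hat x|/h)^p}.
\]
\item[(b)] Let $\PP\in\sP(0,0)$ and let $u$ be a good solution with data $(1,g)$. If $0<h\le\rho\le1$ and $0\le t\le1-h$, then
\[
|\EE\,u(t+h,X_{t+h})-\EE\,u(t,X_t)|\le C_1\Delta\Big(\EE\big[\one_{\{Y_t\le\rho\}}O_\rho u(t+h,\cdot)(X_t)\big]+(h/\rho)^p\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) After rescaling at $(t,\hat x)$ by the factor $h$ and normalizing $f$, we may assume that $t=0$, $h=1$, $x=ye_d$ and $|f|\le w$. By (C1), the two laws agree up to the first time $\tau$ at which $Y=0$. On $\{\tau<1\}$, their conditional laws at time $\tau$ are solutions from the boundary point $(\tau,X_\tau)$. Rescale there by the factor $1-\tau$. Since $|f(X_\tau+(1-\tau)\zeta)|\le w(X_\tau)w(\zeta)$, the definition of $\Delta$ gives
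\[
|\EE f(X_1)-\tilde\EE f(X_1)|\le\Delta\,\EE[w(X_\tau);\,\tau<1]\le C\Delta(1+y)^p\,\PP\Big(\sup_{t\le1}|X_t-x|\ge y\Big)^{1/2}.
\]
By Lemma \ref{lem:basic}(a) with $q=8p$, this is at most $C\Delta(1+y)^{-p}$.

(b) Let $f=u(t+h,\cdot)$. If $\ell:=|\zeta-\hat x|>\rho$, then
\[
|f(\zeta)-f(\hat x)|\le2C_0w(\hat x)(1+\ell)^p,\qquad \frac{1+\ell}{1+\ell/h}\le\frac{2h}\rho .
\]
So the supremum in (a) is at most $O_\rho f(x)+C(h/\rho)^pw(\hat x)$. Moreover, $(1+y/h)^{-p}\le\one_{\{y\le\rho\}}+(h/\rho)^p$ and $O_\rho f(x)\le Cw(\hat x)$. Now apply (a) to the conditional law of $\PP$ given $\sF_t$ and to the solution from $(t,X_t)$ provided by Lemma \ref{lem:good}(c), and take expectations.
\end{proof}

\begin{prop}[Well-posedness for localized coefficients]\label{prop:local}
Let $(a,b)\in\sK$. The martingale problem is well-posed in each of the following cases:
\begin{enumerate}
\item[(i)] $(a,b)$ is a model pair;
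\item[(ii)] $(a,b)$ obeys Assumption \ref{as:bdry} and equals $(I,e_d)$ outside a compact set.
\end{enumerate}
\end{prop}

\begin{proof}
We have already proved existence.

\smallskip
\emph{Step 1: a telescoping sum.} Consider any pair in $\sK$, any $\PP\in\sP(0,0)$, and a good solution $u$ with data $(1,g)$. For $R<1/4$, apply Lemma \ref{lem:step}(b) on the intervals $[0,R]$ and $[1-R,1]$, with $\rho=\sqrt R$. We use Lemma \ref{lem:good}(b) on the first interval. On the second we use Lemma \ref{lem:basic}(b) and the Cauchy--Schwarz inequality. The two errors add up to at most
\[
C\Delta\big(R^{\alpha/2}+R^{\kappa/4}+R^{p/2}\big).
\]
Fix $R$, uniformly over $\sK$, so that this is at most $\Delta/8$.

For a large integer $N$, let $r=(1-2R)/N$, $t_k=R+kr$ and $\rho=r^{1-\eta}\le R$. Define
\[
J(\PP,u):=\sum_{k=0}^{N-1}\EE\big[\one_{\{Y_{t_k}\le\rho\}}\,O_\rho u(t_{k+1},\cdot)(X_{t_k})\big].
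\]
Apply Lemma \ref{lem:step}(b) on each $[t_k,t_{k+1}]$. Since $N(r/\rho)^p=Nr^2\le r$, we obtain
\begin{equation}\label{eq:total}
|\EE g(X_1)-u(0,0)|\le\Delta\Big(\frac18+C_1r+C_1J(\PP,u)\Big).
\end{equation}

\smallskip
\emph{Step 2: the sum is small for model pairs.} By H\"older's inequality,
\[
J(\PP,u)\le C\sum_{k=0}^{N-1}[u(t_{k+1},\cdot)]_\rho\,\PP(Y_{t_k}\le\rho)^{1-\eta}.
\]
Suppose the pair is a Feller pair and $u$ is any continuous function satisfying the bound in Lemma \ref{lem:good}(b) with $T=1$. Then Lemma \ref{lem:basic}(b) gives $J\le C_Rr^{-1}\rho^{\alpha+1-\eta}$. Suppose instead that the pair is flat and that $u/C_0$ is a good solution with terminal time $T\in[1-R/2,1]$. Then Proposition \ref{prop:flat} and Lemma \ref{lem:basic}(b) give $J\le C_R\rho^{\kappa(1-\eta)}r^{-\eta}\log(1/\rho)$. In both situations $J\le C_Rr^{\eps_0}\log(1/r)$. We now fix $N$ so large that $C_1r\le1/24$ and, in both situations,
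\begin{equation}\label{eq:Jsmall}
C_1J(\PP,u)\le\frac1{24}.
\end{equation}

\smallskip
\emph{Step 3: the contraction.} Let $(a,b)\in\sK$ have the following property:
\begin{equation}\label{eq:criterion}
C_1J(\PP,u)\le\frac1{12}\quad\text{for every rescaling of $(a,b)$ and all $\PP$, $u$ as in Step 1.}
\end{equation}
For every rescaling, \eqref{eq:total} then gives $|\EE g(X_1)-u(0,0)|\le\Delta(a,b)/4$. The number $u(0,0)$ does not depend on $\PP$, so $\delta((a,b)_{z,\lambda})\le\Delta(a,b)/2$. Taking the supremum, we find that $\Delta(a,b)=0$.

By Lemma \ref{lem:step}(a), any two solutions from $(t,x)$ then have the same marginals on $[t,t+1]$. Conditioning at successive times, as in (C1), gives uniqueness. A model pair satisfies \eqref{eq:criterion} by \eqref{eq:Jsmall}, so (i) is proved.

\smallskip
\emph{Step 4: proof of} (ii). It suffices to show that $(a,b)_{0,\lambda_0}$ satisfies \eqref{eq:criterion} for some $\lambda_0>0$, because dilation about the origin does not affect well-posedness. Suppose this is false. Then there are rescalings $(a_n,b_n)=(a,b)_{z_n,\lambda_n}$ with $\lambda_n\to0$, together with solutions $\PP_n$ and good solutions $u_n$ for them, such that $C_1J(\PP_n,u_n)>1/12$.

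Pass to a subsequence along which $(a_n,b_n)$ converges weak-$*$ to a model pair $(\bar a,\bar b)\in\sK$. This is possible by Assumption \ref{as:bdry} if $\{z_n\}$ is bounded, and otherwise we may take the limit $(I,e_d)$. By Lemmas \ref{lem:compact} and \ref{lem:good}, we may also assume that $\PP_n\to\bar\PP$, a solution for $(\bar a,\bar b)$, and that $u_n\to\bar u$ locally uniformly on $[0,1)\times\overline\HH$. The functions $O_\rho u_n(t_{k+1},\cdot)$ are continuous, are bounded by $Cw$, and converge locally uniformly. The set $\{y\le\rho\}$ is closed. Therefore
\begin{equation}\label{eq:Jlimit}
C_1J(\bar\PP,\bar u)\ge\limsup_{n\to\infty}C_1J(\PP_n,u_n)\ge\frac1{12}.
\end{equation}
The function $\bar u$ inherits the bound in Lemma \ref{lem:good}(b). If $(\bar a,\bar b)$ is a Feller pair, then \eqref{eq:Jlimit} contradicts \eqref{eq:Jsmall}.

If $(\bar a,\bar b)$ is flat, let $T=1-R/2$. By (i), this pair has a unique solution $\bar\PP_{t,x}$ from each point. Lemma \ref{lem:good}(c), applied to $u_n$, and Lemma \ref{lem:compact} give
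\[
\bar u(t,x)=\bar\EE_{t,x}\,\bar u(T,X_T),\qquad t<T.
\]
By Lemma \ref{lem:good}(c) and uniqueness, any good solution for $(\bar a,\bar b)$ with data $(T,\bar u(T,\cdot)/C_0)$ equals $\bar u/C_0$. So \eqref{eq:Jsmall} applies, and again it contradicts \eqref{eq:Jlimit}.
\end{proof}

\subsection{Proofs of the well-posedness and mimicking theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z$ be a boundary point. Choose a smooth, compactly supported function $0\le\chi\le1$ which equals one near $z$ and on whose support $\inf b_d>0$. The pair
\[
\chi\,(a,b)+(1-\chi)\,(I,e_d)
\]
belongs to $\sK$ for suitable $\Lambda$ and $\mu$. Each of its tangent pairs has the form $c(\bar a,\bar b)+(1-c)(I,e_d)$, where $c\in[0,1]$ is constant and $(\bar a,\bar b)$ is a tangent pair of $(a,b)$. Such a combination is flat if $(\bar a,\bar b)$ is flat, and it is a Feller pair if $(\bar a,\bar b)$ is one. By Proposition \ref{prop:local}(ii), $\sA_t$ thus agrees near $z$ with an operator whose martingale problem is well-posed.

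The same is true near interior points, by (C1). Localization gives existence and uniqueness up to explosion. Condition (3) of Assumption \ref{as:SV} makes $1+|x|^2$ a Lyapunov function, so there is no explosion \cite[\S10.2]{SV}. The strong Markov property follows from (C1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mimic}]
By \cite[Corollary 3.7]{BS}, there are Borel functions $\hat b$ and $\hat\sigma$ such that
\[
\hat b(t,Z_t)=\EE[\beta_t\,|\,Z_t],\qquad\hat\sigma\hat\sigma^*(t,Z_t)=\EE[\xi_t\xi_t^*\,|\,Z_t]
\]
for almost every $t$, and there is a weak solution $\hat X$ of $d\hat X=\hat b\,dt+\hat\sigma\,dW$ with the same one-dimensional marginals as $Z$. By continuity, $\hat X$ stays in $\overline\HH$. Because the marginals agree, $(\hat\sigma\hat\sigma^*,\hat b)$ and $(x_da,b)$ coincide at $(t,\hat X_t)$ almost surely, for almost every $t$. Hence the law of $\hat X$ solves the martingale problem for $\sA_t$ from $(0,x_0)$. By Theorem \ref{thm:main} it is the only solution, and it is strong Markov.
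\end{proof}

\section{Non-uniqueness below the Feller threshold}\label{sec:counter}
It suffices to prove Theorem \ref{thm:counter} for $d=2$, since further tangential coordinates may be given zero drift. In this section $X$ and $x$ denote the scalar tangential coordinate.

The drift will point to the left in a tree-shaped region standing on a Cantor subset of the boundary, and to the right elsewhere. To pass under a branch of the tree, the process must pass under both of its sub-branches, and it has many attempts at each. If passage is likely at one scale, repeated attempts make it likely at the next. If passage is very unlikely at one scale, the need for two successes keeps it unlikely at the next. Each behavior can therefore be passed up from arbitrarily small scales.

\subsection{Construction of the drift}
Fix $\nu\in(0,1/2)$ and put $\gamma=1-2\nu$. For independent Brownian motions $B$ and $W$, consider
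\begin{equation}\label{eq:system}
dY=\nu\,dt+\sqrt Y\,dB,\qquad dX=V(X,Y)\,dt+dM,\qquad M_t:=\eps\int_0^t\sqrt{Y_u}\,dW_u .
\end{equation}
Then $(X/\eps,Y)$ solves an equation of the form in Theorem \ref{thm:counter}, with $b_1(x,y)=\eps^{-1}V(\eps x,y)$. The process $Y$ is a multiple of a squared Bessel process of dimension $4\nu<2$. It is a strong solution with scale function $y^\gamma$. It is recurrent, hits zero, and spends zero time there.

Fix $\lambda\in(0,1/20)$ with $11\lambda^\gamma\le1/8$. Let $c_1=-1/2$, $c_2=1/2$, and $S_i(x,y):=(c_i+\lambda x,\lambda y)$. Choose smooth functions $\phi,\psi$ with values in $[0,1]$ such that
\begin{itemize}
\item $\phi=1$ on $[-3,3]$ and $\phi$ is supported in $(-4,4)$;
\item $\psi=0$ on $[0,1/2]$ and $\psi=1$ on $[1,\infty)$.
\end{itemize}
Put $\chi(x,y)=\phi(x)\psi(y)$. For functions $\Theta$ with $0\le\Theta(x,y)\le\phi(x)$, define
\[
\mathcal T\Theta:=\chi+(1-\chi)\big(\Theta\circ S_1^{-1}+\Theta\circ S_2^{-1}\big).
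\]
The function $\Theta\circ S_i^{-1}$ vanishes unless $x\in I_i:=(c_i-4\lambda,c_i+4\lambda)$, and $I_1,I_2$ are disjoint subsets of $(-1,1)$. Hence $\mathcal T$ preserves order, $0\le\mathcal T\Theta\le\phi$, and $\mathcal T\Theta=\phi$ on $\{y\ge1\}$. Set
\[
V_n^+:=\eps^{-1}(1-2\mathcal T^n0),\qquad V_n^-:=\eps^{-1}(1-2\mathcal T^n\phi),\qquad n\geq0 .
\]
These functions are smooth, Lipschitz, and bounded by $1/\eps$. They satisfy
\[
V_n^-\le V_{n+1}^-\le V_{n+1}^+\le V_n^+ .
\]
By induction, $V_n^+=V_n^-$ on $\{y\ge\lambda^{n-1}\}$ for $n\geq1$. The two sequences therefore have a common limit $V$ on $\{y>0\}$, which is smooth there. We set $V=0$ on $\{y=0\}$.

The following properties are immediate from the definition.
\begin{enumerate}
\item[(P$+$)] For $y\le1/2$, we have $V_n^+=1/\eps$ if $x\notin I_1\cup I_2$, and $V_{n+1}^+=V_n^+\circ S_i^{-1}$ if $|x-c_i|\le6\lambda$.
\item[(P$-$)] We have $V_n^-=-1/\eps$ on $[-3,3]\times[1,\infty)$, and $V_{n+1}^-\le V_n^-\circ S_i^{-1}$ everywhere.
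\end{enumerate}
Let $X^{n,\pm}$ solve \eqref{eq:system} with drift $V_n^\pm$. Then $X^{n,\pm}-M$ solves an ordinary differential equation with Lipschitz right-hand side. So $(X^{n,\pm},Y)$ is a strong solution and a strong Markov process, and solutions with ordered drifts and ordered initial points are ordered. Finally, if $(X,Y)$ solves \eqref{eq:system} with drift $V_n^\pm\circ S_i^{-1}$, then $S_i^{-1}(X_{\lambda t},Y_{\lambda t})$ is a weak solution with drift $V_n^\pm$ and the same $\eps$. We refer to this fact as scaling.

\subsection{Crossing estimates}

\begin{lem}[The upper approximations cross]\label{lem:fast}
If $\eps$ is small enough, the following holds for all $n\ge0$ and $|x|\le5$. Started from $(x,0)$, the process $X^{n,+}$ reaches $5$ before it reaches $-6$ and before $Y$ reaches $1/2$, with probability at least $1/2$.
\end{lem}

\begin{proof}
Let $\sigma_0=0$. Let $\sigma_{j+1}$ be the first zero of $Y$ after its first visit to $\lambda/2$ following $\sigma_j$. We call $[\sigma_j,\sigma_{j+1}]$ a cycle. In each cycle $Y$ reaches $1/2$ with probability $\lambda^\gamma$. Let $E$ be the event that
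\[
\max_{[0,\sigma_{11}]}Y<\frac12,\qquad\min_{0\le j\le10}(\sigma_{j+1}-\sigma_j)\ge20\eps,\qquad\osc_{[0,\sigma_{11}]}M\le\frac\lambda4 .
\]
The law of $(Y,M/\eps)$ does not depend on $\eps$, and $11\lambda^\gamma\le1/8$. Hence $\PP(E)\ge3/4$ for small $\eps$.

Suppose the drift equals $1/\eps$ on $[\ell,\ell']\times[0,1/2]$, where $\ell'-\ell\le12$. On $E$, and up to time $\sigma_{11}$, we then have two deterministic facts.
\begin{enumerate}
\item[(1)] If $m\in[\ell+\lambda/2,\ell']$ and $X\ge m$ at some time, then $X\ge m-\lambda/4$ afterwards. Otherwise $M$ would have to decrease by more than $\lambda/4$.
\item[(2)] If $X_{\sigma_j}\ge\ell+\lambda/2$, then $X\geq\ell'$ at some time in $[\sigma_j,\sigma_{j+1}]$. Otherwise $X$ would stay in $[\ell,\ell']$ and gain at least $20-\lambda/4$.
\end{enumerate}
Since $V_0^+\equiv1/\eps$, these facts prove the lemma for $n=0$.

Assume the lemma for $n$, and let $X=X^{n+1,+}$. Say that the cycle starting at $\sigma_j$ is a \emph{failed attempt at $c_i$} if $|X_{\sigma_j}-c_i|\le5\lambda$ and $X$ does not reach $c_i+5\lambda$ during the cycle. By (P$+$), scaling and the induction hypothesis, this has conditional probability at most $1/2$, given the past at time $\sigma_j$. Let $E_1$ be the event that the cycles starting at $\sigma_1,\dots,\sigma_4$ are all failed attempts at $c_1$. Let $E_2$ be the event that those starting at $\sigma_6,\dots,\sigma_9$ are all failed attempts at $c_2$. Then $\PP(E_i)\le1/16$.

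On $E\setminus(E_1\cup E_2)$, apply (1) and (2) on the intervals
\[
[-6,c_1-4\lambda],\qquad[c_1+4\lambda,c_2-4\lambda],\qquad[c_2+4\lambda,5].
\]
First, $X$ does not reach $-6$, and $X\ge c_1-5\lambda$ from time $\sigma_1$ on. Since $E_1$ does not occur, $X\geq c_1+5\lambda$ at some time up to $\sigma_5$. Hence $X\ge c_2-5\lambda$ from time $\sigma_6$ on. Since $E_2$ does not occur, $X\geq c_2+5\lambda$ at some time up to $\sigma_{10}$. Hence $X$ reaches $5$ by time $\sigma_{11}$. This event has probability at least $3/4-1/8>1/2$.
\end{proof}

\begin{lem}[The lower approximations do not cross]\label{lem:slow}
If $\eps$ is small enough, the following holds for all $n\ge0$, $x\le-1$ and $y\le2$. Started from $(x,y)$, the process $X^{n,-}$ reaches $1$ before $Y$ reaches $2$ with probability at most $1/4$.
\end{lem}

\begin{proof}
Let $q_n$ be the supremum of these probabilities over $(x,y)$, and let $\tau$ be the first time that $Y=2$. Put
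\[
\delta_\eps:=\sup_{y\le2}\PP_y\Big(\osc_{[0,\tau]}M>\frac\lambda2\Big)+\sup_{2\lambda\le y\le2}\PP_y\big(Y\text{ reaches }\lambda\text{ by time }\tau\wedge4\lambda\eps\big).
\]
Since $\EE_y\tau\le2/\nu$ and $Y\le2$ on $[0,\tau]$, Doob's inequality shows that $\delta_\eps\to0$ as $\eps\to0$. Since $V_0^-=-1/\eps$ whenever $|x|\le3$, we have $q_0\le\delta_\eps$.

Divide $[0,\tau]$ into alternating phases. An \emph{ascent} starts with $Y<2\lambda$ and ends when $Y=2\lambda$. A \emph{descent} starts with $Y\ge2\lambda$ and ends when $Y=\lambda$ or $Y=2$. Each descent ends at $2$ with probability at least $((2\lambda)^\gamma-\lambda^\gamma)/2^\gamma$. So the expected number of phases is at most a constant $L$ which depends only on $\lambda$ and $\nu$.

Fix $i\in\{1,2\}$, and start $X=X^{n+1,-}$ at a point $x\le c_i-\lambda$. Call an ascent \emph{bad} if $X$ reaches $c_i+\lambda$ during it. By (P$-$), comparison and scaling, an ascent which starts with $X\le c_i-\lambda$ is bad with conditional probability at most $q_n$. Call a descent \emph{bad} if $M$ oscillates by more than $\lambda/2$ during it, or if it ends at level $\lambda$ after a time at most $4\lambda\eps$. This has conditional probability at most $\delta_\eps$.

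Consider a descent which is not bad and starts with $X\le c_i+\lambda$. By (P$-$), the drift during the descent equals $-1/\eps$ whenever $|X-c_i|\le3\lambda$. Therefore $X\le c_i+3\lambda/2$ throughout. Suppose the descent ends at level $\lambda$. Then $X\le c_i-2\lambda$ at some time, for otherwise $X$ would lose at least $7\lambda/2$. After that time $X\le c_i-3\lambda/2$, so the next ascent starts with $X\le c_i-\lambda$.

It follows that $X$ cannot reach $c_i+2\lambda$ before the first bad phase. Summing over the possible first bad phases, we find that
\[
\PP(X\text{ reaches }c_i+2\lambda\text{ before }\tau)\le L(q_n+\delta_\eps).
\]
To pass from $x\le-1$ to $1$, the process must first reach $c_1+2\lambda\le c_2-\lambda$ and then reach $c_2+2\lambda$. The strong Markov property gives
\[
q_{n+1}\le L^2(q_n+\delta_\eps)^2 .
\]
Choose $\eps$ so that $\delta_\eps\le1/4$ and $4L^2\delta_\eps\le1$. Then $q_n\le\delta_\eps$ for all $n$, by induction.
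\end{proof}

\subsection{Two solutions with different marginal distributions}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix $\eps$ so that Lemmas \ref{lem:fast} and \ref{lem:slow} both hold. Fix an initial point, and drive all the processes $X^{n,\pm}$ by the same pair $(Y,M)$. By comparison,
\[
X^{n,+}\downarrow X^+,\qquad X^{n,-}\uparrow X^-,\qquad X^-\le X^+ .
\]
The convergence is locally uniform, because $X^{n,\pm}-M$ is Lipschitz with constant $1/\eps$. Whenever $Y_t>0$, and so for almost every $t$, we have $V_n^\pm(X^{n,\pm}_t,Y_t)\to V(X^\pm_t,Y_t)$. Hence $(X^+,Y)$ and $(X^-,Y)$ are both strong solutions to \eqref{eq:system} with drift $V$.

Let $\sigma$ be the first time that $Y=0$ and $-5\le X^-\le-1$. We claim that $\PP(\sigma<\infty)>0$. The drift is bounded and the equation is non-degenerate in $\{y>0\}$. By the support theorem, $(X^-,Y)$ therefore enters the ball of radius $y_0/2$ about $(-3,y_0)$ with positive probability, for any $y_0>0$. From that ball, the time which $Y$ takes to reach zero tends to zero in probability as $y_0\to0$, and so does the displacement of $X^-$ during that time. This proves the claim.

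Condition on $\{\sigma<\infty\}$, and let $\tau$ be the first time after $\sigma$ that $Y=1/2$. We have $X^{n,+}_\sigma\ge-5$ and $X^{n,-}_\sigma\le-1$ for all $n$. Apply Lemmas \ref{lem:fast} and \ref{lem:slow} at time $\sigma$ and let $n\to\infty$. This gives
\[
\PP\Big(\max_{[\sigma,\tau]}X^+\ge5\,\Big|\,\sigma<\infty\Big)\ge\frac12,\qquad
\PP\Big(\max_{[\sigma,\tau]}X^->1\,\Big|\,\sigma<\infty\Big)\le\frac14 .
\]
So $X^+$ and $X^-$ differ with positive probability. They are continuous and ordered, and hence $\EE X_t^+>\EE X_t^-$ for some rational $t$.
\end{proof}

\end{document}
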